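\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nc}{\mathcal N}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ent}{Ent}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Vertices of Gelfand--Zetlin polytopes]
{Vertices of Gelfand--Zetlin polytopes: transcendence and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating functions that count vertices of Gelfand--Zetlin polytopes with
$k$ distinct parts are shown to be D-finite for all $k$. The ordinary one is
algebraic only for $k\le3$, which answers a question of Gusev, Kiritchenko and
Timorin. For fixed $k$, we express the number of vertices by a product, up to a
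bounded factor. We also find its exponential growth rate when $k$ is
proportional to the number of parts. The generic polytope of dimension $d$ has
$(1.38135\ldots)^{d+\Theta(\sqrt d)}$ vertices.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Gelfand--Zetlin polytopes encode bases of irreducible representations of $GL_n$
and toric degenerations of flag varieties. For a partition
$p=(\lambda_1\le\dots\le\lambda_n)$, the polytope $GZ(p)$ consists of all real
arrays $(u_{i,j})$, where $i,j\ge1$ and $i+j\le n$, such that
$$
u_{i-1,j}\le u_{i,j}\le u_{i-1,j+1},\qquad\text{with } u_{0,j}=\lambda_j .
$$
Let $V(p)$ be the number of its vertices. Writing $1^{i_1}\dots k^{i_k}$ for
the partition in which $j$ occurs $i_j\ge0$ times, put
$$
E_k=\sum V(1^{i_1}\dots k^{i_k})\prod_j\frac{z_j^{i_j}}{i_j!},\qquad
G_k=\sum V(1^{i_1}\dots k^{i_k})\prod_j y_j^{i_j}.
$$
Gusev, Kiritchenko and Timorin \cite{GKT} found a partial differential equation
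for $E_k$ and a difference equation for $G_k$. They computed $G_1$, $G_2$,
$G_3$, found them algebraic, and asked whether $G_4$ is algebraic. An, Cho and
Kim \cite{ACK} extended the differential equation to $f$-vectors, and
Melikhova \cite{Me} computed the face numbers of several special families. To
our knowledge, the question about $G_4$ has remained open.

A power series is \emph{D-finite} if its partial derivatives span a
finite-dimensional space over the field of rational functions. Equivalently, it
satisfies a nontrivial linear differential equation with polynomial
coefficients in each variable separately.

\begin{thm}\label{t:main}
For every $k$, the series $E_k$ and $G_k$ are D-finite. The series $G_k$ is
algebraic if and only if $k\le3$.
\end{thm}

The first claim comes from solving the recurrence of \cite{GKT} for all $k$.
Set
$$
F_r(t;x_1,\dots,x_r)=\sum_{0\le a_1<\dots<a_r\le n}
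V\big(1^{a_1}2^{a_2-a_1}\dots(r+1)^{n-a_r}\big)\,t^nx_1^{a_1}\dots x_r^{a_r},
$$
so that $F_1=(1-t(1+x_1))^{-1}$. Let $\Alt$ be the signed sum over all
permutations of $x_1,\dots,x_r$. For a set $B$ of indices, write
$x_B=\prod_{i\in B}x_i$. Put $w_{\{i\}}=1+x_i$ and $w_{\{i,i+1\}}=x_{i+1}$.

\begin{thm}\label{t:formula}
For $r\ge2$, the series $F_r$ consists of the terms with strictly increasing
exponents of $x_1,\dots,x_r$ in
$$
\frac{t}{1-t(1+x_1)\dots(1+x_r)}\,
\Alt\sum w_{B_1}\dots w_{B_\ell}\,F_\ell(t;x_{B_1},\dots,x_{B_\ell}).
$$
The sum is over all subdivisions of $\{1,\dots,r\}$ into $\ell<r$ consecutive
intervals $B_1,\dots,B_\ell$ with one or two elements each.
\end{thm}

The second claim of Theorem \ref{t:main} will follow from an estimate that is
uniform in the multiplicities. Let
$S(p)=\{a:\lambda_a<\lambda_{a+1}\}$.

\begin{thm}\label{t:product}
For every $k$ there are constants $c_k,C_k>0$ with the following property. If
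$p$ has $n$ parts and $S(p)=\{a_1<\dots<a_{k-1}\}$, then
$c_kW\le V(p)\le C_kW$, where
$$
W=\prod_{j}\binom n{a_j}\prod_{i<j}\frac{n(a_j-a_i)}{a_j(n-a_i)+a_i(n-a_j)}.
$$
\end{thm}

At the other extreme, all parts are distinct. The numbers $V(12\dots n)$ begin
$1,2,7,40,358,4884,99665$ (sequence A130715 in the OEIS). Their growth is
governed by the Mahler measure of $1+x+y$, evaluated by Smyth \cite{Sm}:
$$
\gamma=\frac1{2\pi}\int_{-2\pi/3}^{2\pi/3}\log|1+e^{i\theta}|\,d\theta
=\frac{3\sqrt3}{4\pi}\Big(1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots\Big)
=0.32306\ldots
$$

\begin{thm}\label{t:generic}
There is a constant $C$ such that, for all $n$,
$$
\frac{\log2}3\,(n-1)\le\log V(12\dots n)-\gamma\binom n2\le Cn .
$$
\end{thm}

The number $\gamma$ is also the maximal entropy of lozenge tilings, see
\cite{KOS}. The relation with tilings extends to arbitrary partitions. Let
$\triangle=\{(x,y):x,y\ge0,\ x+y\le1\}$. Write $\Nc$ for a second copy of this
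triangle, and define on it
$$
\sigma(\xi,\eta)=\frac{L(\pi\xi)+L(\pi\eta)+L(\pi(1-\xi-\eta))}\pi,\qquad
L(\theta)=-\int_0^\theta\log|2\sin s|\,ds .
$$

\begin{thm}\label{t:profile}
Let $p_n$ be partitions with $n$ parts such that
$\frac1n\sum_{a\in S(p_n)}\delta_{a/n}$ converges weakly to $\rho(s)\,ds$ on
$[0,1]$. Then
$$
\lim\frac{\log V(p_n)}{n^2}=\max_h\int_\triangle\sigma(-h_y,h_x)\,dx\,dy,
$$
where $h$ runs over Lipschitz functions on $\triangle$ such that
$(-h_y,h_x)\in\Nc$ and $\frac d{ds}h(s,1-s)\le\rho(s)$ almost everywhere. The
limit equals $\gamma/2$ if and only if $\rho\ge2/3$ almost everywhere.
\end{thm}

The index $n$ may run over any infinite set. Every sequence of partitions with
$n\to\infty$ has a subsequence to which the theorem applies.

\section{Recurrence relations}

We describe vertices by coalescing paths. This is the zero-dimensional case of
the ladder diagrams of \cite{ACK}. For determinantal formulas on coalescing
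particles, which we do not use, see \cite{SU}.

All paths lie in $\Z_{\ge0}^2$ and make unit steps west or south. The
\emph{level} of $(x,y)$ is $x+y$, and the point $(a,t-a)$ of level $t$ is
denoted by $a$ when $t$ is clear. For integers, $[i,j]$ means
$\{i,\dots,j\}$. A \emph{tree} with leaves $S\subset[0,n]$ is a collection of
paths from the points of $S$ on level $n$ to the origin, any two of which
coincide after their first common point. Let $T_n(S)$ be the number of such
trees. We put $T_n(\varnothing)=1$, and $T_n(S)=0$ if $S\not\subset[0,n]$.
Looking at the first steps, we get
\begin{equation}\label{e:rec}
T_n(S)=\sum_{\eps\in\{0,1\}^S}T_{n-1}(S-\eps),\qquad
S-\eps=\{a-\eps_a:a\in S\}.
\end{equation}
Call $\eps$ \emph{free} if $|S-\eps|=|S|$. Otherwise, the elements with a
common image form disjoint \emph{merging pairs} $\{a,a+1\}$. A path on a
coordinate axis has no choices, so $T_n(S)=T_n(S\setminus\{0,n\})$.

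\begin{prop}
If $p$ has $n$ parts, then $V(p)=T_n(S(p))$.
\end{prop}

\begin{proof}
By the proof of \cite[Proposition 2.1]{GKT}, we have $V(p)=\sum V(p')$, summed
over the rows $p'=(u_{1,1},\dots,u_{1,n-1})$ with
$u_{1,a}\in\{\lambda_a,\lambda_{a+1}\}$. There is a choice only for
$a\in S(p)$. Put $\eps_a=0$ for the first option and $\eps_a=1$ for the
second. Then $S(p')=(S(p)-\eps)\setminus\{0,n-1\}$, and the claim follows from
\eqref{e:rec} by induction.
\end{proof}

For $S\subset[1,n-1]$, let $N_n(S)$ count the systems of pairwise disjoint
paths that start at $S$ and stop on first reaching an axis. Then
\begin{equation}\label{e:lower}
T_n(S)\ge2^{|S\setminus S'|}\,T_n(S')\ge2^{|S\setminus S'|}N_n(S')
\quad\text{for } S'\subset S\subset[1,n-1].
\end{equation}
Indeed, a path from a new leaf may begin with either step, and can then be
continued until it joins the tree.

\section{The generating functions $E_k$ and $G_k$}

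In this section we prove Theorem \ref{t:formula} and the first claim of Theorem
\ref{t:main}. Antisymmetrization will remove collisions, as in the
Lindstr\"om--Gessel--Viennot lemma \cite{GV}.

A tree with $r$ leaves on level $n+1$ is obtained from a tree with leaves
$b_1<\dots<b_\ell$ on level $n$ by joining each $b_j$ to $b_j$, to $b_j+1$, or
to both. The only restriction is that no point of level $n+1$ is used twice.
Without this restriction, the possibilities are listed by
$$
\Sigma=\sum w_{B_1}\dots w_{B_\ell}F_\ell(t;x_{B_1},\dots,x_{B_\ell}),
$$
where the subdivision with $\ell=r$ is now included. All monomials of $\Sigma$
have weakly increasing exponents. The forbidden ones have two equal exponents,
so $\Alt$ kills them. For $r\ge2$ there are no trees on level $0$, whence
$\Alt F_r=t\Alt\Sigma$. The term with $\ell=r$ contributes
$t\prod(1+x_i)\Alt F_r$. Solving for $\Alt F_r$ gives Theorem \ref{t:formula}.

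\medskip

\noindent{\sc Example: $k=3$ and $k=4$.}
For $r=2$, the coefficient of $t^n$ in $\Alt F_2$ is
$$
\frac{x_2-x_1}{x_2+x_1}\big((1+x_1)^n(1+x_2)^n-(1+x_1x_2)^n\big),
$$
which is equivalent to \cite[Theorem 1.4]{GKT}. For $r=3$, the vertex numbers
are coefficients of
$$
\frac{t\Alt\big(x_2(1+x_3)F_2(t;x_1x_2,x_3)+(1+x_1)x_3F_2(t;x_1,x_2x_3)\big)}
{1-t(1+x_1)(1+x_2)(1+x_3)} .
$$
This is an explicit algebraic function, since
$F_2=G_3(tx_1x_2,tx_2,t)-G_3(tx_1x_2,0,t)$ and $G_3$ is given in \cite{GKT}.

\medskip

By Lipshitz \cite{L1,L2}, D-finite series form an algebra that contains the
rational series. It is closed under Hadamard (coefficientwise) products and
under substitution of nonconstant monomials for the variables. Selecting the
terms with increasing exponents amounts to taking the Hadamard product with
$$
\frac{x_2x_3^2\dots x_r^{r-1}}{(1-t)\prod_{i=1}^r(1-x_ix_{i+1}\dots x_r)} .
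$$
Hence all $F_r$ are D-finite, by induction.

For $k\ge2$, the terms of $G_k$ with $i_2,\dots,i_{k-1}>0$ sum to
$$
G_k^\circ=F_{k-1}(y_k;y_1/y_2,\dots,y_{k-1}/y_k).
$$
This change of variables is birational, so $G_k^\circ$ is D-finite by the chain
rule. Next, $G_k$ is the sum of the series $G_{|J|+2}^\circ$ in the variables
$y_1$, $(y_j)_{j\in J}$, $y_k$, over all $J\subset[2,k-1]$. Thus $G_k$ is
D-finite, as is $G_1=(1-y_1)^{-1}$. Finally, $E_k$ is the Hadamard product of
$G_k$ with $e^{z_1+\dots+z_k}$.

\section{Proof of Theorems \ref{t:product} and \ref{t:main}}

Fix $r=k-1$. In this section, implied constants depend only on $r$. For
$S\subset[0,n]$, put
$$
W_n(S)=\prod_{a\in S}\binom na\prod_{\substack{a,b\in S\\a<b}}f_n(a,b),\qquad
f_n(a,b)=\frac{b(n-a)-a(n-b)}{b(n-a)+a(n-b)} .
$$
Like $T_n$, this function ignores the elements $0$ and $n$. It almost satisfies
the free part of \eqref{e:rec}.

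\begin{lem}\label{l:harm}
If $S\subset[1,n-1]$ and $|S|\le r$, then
$$
\sum_{\eps\text{ free}}W_{n-1}(S-\eps)=(1+O(n^{-2}))\,W_n(S).
$$
\end{lem}

\begin{proof}
Let $S=\{a_1<\dots<a_q\}$. Let $M_j$ act on functions of a variable $\zeta_j$
by
$$
(M_j\psi)(\zeta_j)=\frac{\zeta_j}n\psi(\zeta_j-1)+\frac{n-\zeta_j}n\psi(\zeta_j),
$$
and consider the rational function
$$
g(\zeta)=M_1\dots M_q\prod_{i<j}f_{n-1}(\zeta_i,\zeta_j)-\prod_{i<j}f_n(\zeta_i,\zeta_j).
$$
We have $\binom{n-1}{a-1}=\frac an\binom na$ and
$\binom{n-1}a=\frac{n-a}n\binom na$, and $f_{n-1}$ vanishes on merging pairs.
So we must prove that
\begin{equation}\label{e:goal}
g(a_1,\dots,a_q)=O(n^{-2})\prod_{i<j}f_n(a_i,a_j).
\end{equation}
We work in the complex polydisc $U$ given by
$|\zeta_j-a_j|\le\min(a_j,n-a_j)/1000$.

First consider two variables $a=\zeta_i$ and $b=\zeta_j$, where $i<j$. Put
$c=n-a$, $d=n-b$ and $D=bc+ad$. The four terms of
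$\tilde f=M_iM_jf_{n-1}(a,b)$ have denominators
\begin{align*}
D_1&=D-c-d, & D_2&=D-a-b,\\
D_3&=D-a-d+1, & D_4&=D-b-c+1 .
\end{align*}
Subtracting $f_n$ from each of the four values of $f_{n-1}$, we find
\begin{align*}
\tilde f-f_n&=\frac{2abcd}{n^2D}\left(\frac{b-a}{D_1}+\frac{b-a}{D_2}
+\frac{a+d-1}{D_3}-\frac{b+c-1}{D_4}\right)\\
&=\frac{2abcd(b-a)}{n^2D}\left(\frac1{D_1}+\frac1{D_2}-\frac{2D}{D_3D_4}\right).
\end{align*}
Let $D_0$ be the value of $D$ at the center of $U$. There we have $b,c\ge2$ and
$bc\ge ad$, so $D_0/8\le bc/4\le D_l\le D_0$. On $U$, each of $D,D_1,\dots,D_4$
differs from its central value by at most $D_0/100$. Thus they all have modulus
comparable to $D_0$, and $f_n=O(1)$. Since $D_l=D+O(n)$, the last bracket is
$O(n/D_0^2)$. Also $abcd=O(D_0^2)$ and $n(b-a)=bc-ad=O(D_0)$. Therefore
$\tilde f-f_n=O(n^{-2})$ on $U$.

Now use Schur's identity (see \cite{St})
$$
\prod_{i<j}\frac{X_j-X_i}{X_j+X_i}=\Pf\Big(\frac{X_j-X_i}{X_j+X_i}\Big),
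$$
in which, for odd $q$, an index $0$ with $X_0=0$ is added. It applies to both
products in $g$, because $f_n$ has this form with $X=\zeta/(n-\zeta)$. Each
term of a Pfaffian is a product over disjoint pairs, and $M_j1=1$. Hence
$g=\Pf(\tilde f)-\Pf(f_n)=O(n^{-2})$ on $U$.

It remains to gain the product in \eqref{e:goal}. The function $g$ is
skew-symmetric. Its common denominator, the product of $DD_1D_2D_3D_4$ over all
pairs, is symmetric and has no zeros in $U$. So
$g/\prod_{i<j}(\zeta_j-\zeta_i)$ is holomorphic on $U$. Put
$\xi_j=a_j/(n-a_j)$, and define $\zeta_j(z)$ by
$\zeta_j/(n-\zeta_j)=\xi_je^{jz}$. Then
$$
\zeta_j(z)-a_j=\frac{a_j(n-a_j)(e^{jz}-1)}{n+a_j(e^{jz}-1)},
$$
so $\zeta(z)\in U$ for $|z|\le\eta$, where $\eta>0$ depends only on $r$. The
function $g(\zeta(z))$ vanishes, with multiplicities, at those points
$z=-\log(\xi_j/\xi_i)/(j-i)$ that lie in this disc. Jensen's formula gives
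$$
|g(\zeta(0))|\le O(n^{-2})\prod_{i<j}\min\big(1,\eta^{-1}\log(\xi_j/\xi_i)\big).
$$
Since $f_n(a_i,a_j)=\tanh(\frac12\log(\xi_j/\xi_i))$, this proves
\eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:product}]
Let $n$ be large, and let $S$ be as in Lemma \ref{l:harm}. We claim that
\begin{equation}\label{e:merge}
W_{n-1}(S-\eps)=O(n^{-2})\,W_n(S)\quad\text{if $\eps$ is not free.}
\end{equation}
Every merging pair contains an element $e$ with $\nu=\min(e,n-e)\ge2$. Delete
one such element from each pair, and call the remaining set $S^*$. The
restriction of $\eps$ to $S^*$ is free and has the same image. So
$W_{n-1}(S-\eps)\le2W_n(S^*)$ by Lemma \ref{l:harm}.

For $a\ne e$, the numbers $a/(n-a)$ and $e/(n-e)$ differ by a factor of at
least $1+1/\nu$. Hence $|f_n(a,e)|\ge1/(2\nu+1)$. Restoring $e$ therefore
multiplies $W_n$ by at least
$$
\binom n\nu(2\nu+1)^{-r}\ge\frac{n(n-1)\,2^{\nu-2}}{\nu^2(2\nu+1)^r}\ge cn^2,
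$$
where $c>0$ depends only on $r$. This proves \eqref{e:merge}.

Thus $W_n$ satisfies \eqref{e:rec} up to a factor $1+O(n^{-2})$. Consider the
maximum and the minimum of $T_n(S)/W_n(S)$ over $S\subset[0,n]$ with
$|S|\le r$. From $n-1$ to $n$, the maximum is multiplied by at most
$1+O(n^{-2})$, and the minimum by at least $1-O(n^{-2})$. Both are positive and
finite for each $n$, and $\sum n^{-2}$ converges. The theorem follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
For $k\le3$, the series $G_k$ is algebraic by \cite{GKT}. Suppose that it is
algebraic for some $k\ge4$. Algebraicity survives differentiation, setting a
variable to zero, and identifying two variables. So the coefficient of $y_2y_3$
in $G_4(t,y_2,y_3,t)$ is algebraic. After multiplication by $t^2$, it is
$$
u(t)=\sum_nu_nt^n,\qquad u_n=\sum_{a=0}^{n-2}T_n(\{a,a+1,a+2\}).
$$
By Theorem \ref{t:product}, a term with $n/4\le a\le3n/4$ has order
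$n^{-3}\binom na^3$. The other terms are exponentially smaller than $8^n$. As
$\sum_a\binom na^3$ has order $8^n/n$, the number $u_n$ lies between two
positive multiples of $8^nn^{-4}$.

Consequently, $u'''(t)$ lies between two positive multiples of
$\log\frac1{1-8t}$ as $t$ increases to $1/8$. But a nonzero algebraic function
is asymptotic to a constant times a power of $1-8t$. This contradiction, of a
type familiar from \cite{Fl}, completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:generic}}

Let $\Lambda=\{(x,y)\in\Z^2:x,y\ge1,\ x+y\le n\}$. This set has $\binom n2$
points, and $t-1$ of them lie on level $t$. Note that
$V(12\dots n)=T_n([1,n-1])$.

\begin{proof}[Proof of the lower bound]
Take a large integer $m>n$. Let $q$ be the number of $m$-th roots of unity
$\omega$ with $|1+\omega|>1$, so that $q/m\to2/3$. Form a directed graph on the
$q$-element subsets of $\Z/m$, with an edge from $Y$ to $Y-\eps$ for each free
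$\eps$. It is strongly connected, since any element can move alone into a
vacant position.

Its adjacency matrix dominates, entry by entry, the absolute value of
$\bigwedge^q(I+P)$, where $P$ is the cyclic shift. Hence its Perron eigenvalue
$\Theta$ is at least $\prod_\omega\max(1,|1+\omega|)$, and
$\liminf m^{-1}\log\Theta\ge\gamma$. Let $\psi$ be the Perron eigenvector, and
give an edge $Y\to Y'$ the probability $\psi(Y')/(\Theta\psi(Y))$. The
resulting stationary Markov chain is invariant under rotations and has entropy
$\log\Theta$ per step \cite{Pa}.

Denote its successive states by $Y_n,Y_{n-1},\dots$, and identify
$(x,y)\in\Lambda$ with the residue $x$ at time $x+y$. Let $X_t$ record, for
each point of $\Lambda$ on level $t$, whether it is occupied and which step is
made from it. Then $(X_n,\dots,X_2)$ is a system counted by $N_n(S)$, where
$S=Y_n\cap[1,n-1]$.

Shearer's inequality \cite{CGFS} says the following: if some subsets cover each
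coordinate of a random vector $j$ times, then the entropies of the
corresponding subvectors sum to at least $j$ times the entropy of the vector.
Apply it, conditionally on $Y_t$, to the $m$ rotations of $[1,t-1]$. We get
$\Ent(X_t\mid Y_t)\ge\frac{t-1}m\log\Theta$. By the chain rule and the Markov
property,
$$
\mathbb E\log N_n(S)\ge\Ent(X_n,\dots,X_2\mid S)\ge\sum_{t=2}^n\Ent(X_t\mid Y_t)
\ge\binom n2\frac{\log\Theta}m .
$$
By \eqref{e:lower}, we have
$\log V(12\dots n)\ge\log N_n(S)+(n-1-|S|)\log2$. Take expectations, use
$\mathbb E|S|=(n-1)q/m$, and let $m\to\infty$.
\end{proof}

For the upper bound we introduce weights that penalize merging. Let $\phi\ge0$
be a function on the points of $\Z^2_{\ge0}$ of level at most $n$. For
$v=(x,y)\in\Lambda$, put
$$
\alpha(v)=\phi(x-1,y)-\phi(x,y),\qquad\beta(v)=\phi(x,y-1)-\phi(x,y).
$$
Let $A_t$ be the matrix with rows $[1,t-1]$ and columns $[0,t-1]$ defined as
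follows. Row $a$ has entries $e^{\alpha(v)}$ and $e^{\beta(v)}$ in columns
$a-1$ and $a$, where $v=(a,t-a)$, and zeros elsewhere. For a matrix $A$ with
singular values $s_j$, put $\Pi(A)=\prod\max(1,s_j)$. This is the Euclidean
operator norm of $\bigoplus_q\bigwedge^qA$.

\begin{prop}\label{p:upper}
For every $S\subset[1,n-1]$,
$$
\log T_n(S)\le\sum_{a\in S}\phi(a,n-a)+\sum_{v\in\Lambda}e^{-\phi(v)}
+\sum_{t=2}^n\log\big(2\Pi(A_t)\big).
$$
\end{prop}

\begin{proof}
Write $\phi_t(S)=\sum_{a\in S}\phi(a,t-a)$. Let $\mathbf v_t$ be the vector
with coordinates $e^{-\phi_t(S)}T_t(S)$, where $S\subset[1,t-1]$. Given $\eps$,
delete the larger element of each merging pair. This leaves a set
$S^*\subset S$ of the same size as $S'=S-\eps$, and the pair $(S^*,S')$
determines $\eps$.

The minor $\det A_t[S^*,S']$ equals $e^{\phi_{t-1}(S')-\phi_t(S^*)}$ if $S'$ is
obtained from $S^*$ by a free step, and is zero otherwise. Indeed, a free step
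preserves the order. So \eqref{e:rec} and $\phi\ge0$ give
$$
\mathbf v_t(S)\le\sum_{S^*\subset S}e^{-\phi_t(S\setminus S^*)}
\sum_{|S'|=|S^*|}\det A_t[S^*,S']\;\mathbf v_{t-1}(S'\setminus\{0,t-1\}).
$$
The right-hand side is obtained from $\mathbf v_{t-1}$ by three linear maps.
The first repeats every coordinate four times and has norm $2$. The second has
norm $\Pi(A_t)$. The third is the tensor product of the matrices
$\left(\begin{smallmatrix}1&0\\e^{-\phi(v)}&1\end{smallmatrix}\right)$ over
$v\in\Lambda$ of level $t$, so its norm is at most $\prod(1+e^{-\phi(v)})$.
Since $\|\mathbf v_1\|=1$, the claim follows.
\end{proof}

Let $\langle\cdot\rangle_w$ denote the mean over the circle $|w|=1$. We
estimate $\Pi$ by the Ronkin function of $1+x+y$,
$$
R(\alpha,\beta)=\big\langle\log\max(1,|e^\alpha+e^\beta w|)\big\rangle_w .
$$
We have $R(0,0)=\gamma$. On the square $|\alpha|,|\beta|\le1/10$ we have
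$|e^\alpha-e^\beta|<1<e^\alpha+e^\beta$. The integrand is then positive on an
arc whose ends depend smoothly on $(\alpha,\beta)$, so $R$ is smooth there.

\begin{lem}\label{l:norm}
Let $A$ be a matrix with $N$ rows and $N+1$ columns, whose only nonzero entries
are $A_{j,j-1}=e^{\alpha_j}$ and $A_{j,j}=e^{\beta_j}$. Suppose that the
sequences $\alpha_j$ and $\beta_j$ have absolute values and total variations at
most $K$. Then, uniformly for fixed $K$,
$$
\log\Pi(A)\le\sum_jR(\alpha_j,\beta_j)+o(N).
$$
If moreover all $|\alpha_j|,|\beta_j|\le1/10$, then $o(N)$ can be replaced by
$O(1)$.
\end{lem}

\begin{proof}
Consider the symmetric tridiagonal matrix with zero diagonal and off-diagonal
entries $e^{\alpha_1},e^{\beta_1},\dots,e^{\alpha_N},e^{\beta_N}$. Its
characteristic polynomial is $\chi(z)=z\prod(z^2-s_j^2)$, so
$2\log\Pi(A)=\langle\log|\chi(z)|\rangle_z$. By the three-term recurrence for
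principal minors, $\chi(z)$ is the first coordinate of
$Q(\alpha_N,\beta_N)\cdots Q(\alpha_1,\beta_1)\binom z1$, where
$$
Q(\alpha,\beta)=\begin{pmatrix}z&-e^{2\beta}\\1&0\end{pmatrix}
\begin{pmatrix}z&-e^{2\alpha}\\1&0\end{pmatrix}.
$$
This matrix has trace $z^2-e^{2\alpha}-e^{2\beta}$ and determinant
$e^{2\alpha+2\beta}$. Let $\kappa$ be its eigenvalue of larger modulus. Then
$|\kappa|\ge e^{\alpha+\beta}$ and, for $|w|=1$,
$$
z^2-|e^\alpha+e^\beta w|^2=\kappa\,(1-e^{\alpha+\beta}w/\kappa)
(1-e^{\alpha+\beta}\bar w/\kappa).
$$
Averaging the logarithm of the modulus over $w$ and $z$, we obtain
$\langle\log|\kappa|\rangle_z=2R(\alpha,\beta)$. It remains to bound the mean
of
$$
\Omega(z)=\log|\chi(z)|-\sum_j\log|\kappa(\alpha_j,\beta_j,z)| .
$$

The eigenvalues of $Q$ coincide only if $z^2=(e^\alpha\pm e^\beta)^2$. Fix $z$
on the unit circle such that this never happens on the square of parameters
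under consideration. Define a norm on $\mathbb C^2$ by
$\|v\|_{\alpha,\beta}=|v'|+|v''|$, where $v=v'+v''$ is the decomposition into
eigenvectors of $Q(\alpha,\beta)$. In this norm, $Q(\alpha,\beta)$ expands by
at most $|\kappa|$. The norms are comparable to the Euclidean one, and
$$
\|v\|_{\alpha',\beta'}\le e^{C(|\alpha'-\alpha|+|\beta'-\beta|)}\|v\|_{\alpha,\beta}
$$
by smoothness of the spectral projections. The bound on the total variations
now gives $\Omega(z)\le C(z)$, where $C(z)$ is independent of $N$ and locally
bounded on the set of such $z$.

For the square $|\alpha|,|\beta|\le1/10$, this set is the whole circle, which
proves the second claim. In general it contains all $z\ne\pm1$. Since also
$\Omega(z)\le C'N$ everywhere, the first claim follows by dominated
convergence.
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $d(x,y)=\min(x,y,n-x-y)$ and
$$
\phi=3\log(1+d/30).
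$$
Then $\phi$ vanishes on all three sides of the triangle, and
$|\alpha|,|\beta|\le\min(1/10,\,3/(29+d))$. Each value of $d$ is taken at most
$3n$ times in $\Lambda$. Hence
$$
\sum_\Lambda e^{-\phi}=O(n),\qquad\sum_\Lambda(\alpha^2+\beta^2)=O(n).
$$
The sums of $\alpha$ along horizontal lines and of $\beta$ along vertical lines
telescope to zero. Taylor's formula therefore gives
$\sum_\Lambda R(\alpha,\beta)=\gamma\binom n2+O(n)$.

Each level splits into a bounded number of intervals on which $\alpha/3$ and
$\beta/3$ are logarithms of fractional linear functions, hence monotone. So
their total variations along a level are bounded. Proposition \ref{p:upper} and
the second claim of Lemma \ref{l:norm} yield
$\log T_n([1,n-1])\le\gamma\binom n2+O(n)$.
\end{proof}

\section{Proof of Theorem \ref{t:profile}}

We use two facts about lozenge tilings. The first is that $\sigma$ is
continuous and concave on $\Nc$, attains its maximum $\gamma$ only at
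$(\frac13,\frac13)$, and is dual to the Ronkin function (see \cite{KOS,Go}):
\begin{equation}\label{e:dual}
R(\alpha,\beta)=\max_{(\xi,\eta)\in\Nc}\big(\sigma(\xi,\eta)+\alpha\xi+\beta\eta\big).
\end{equation}

To state the second, consider integer functions $H$ on the points of
$\Z_{\ge0}^2$ of level at most $n-1$. Call $H$ a \emph{height function} if its
increments along $(1,0)$, $(0,-1)$ and $(1,-1)$ all belong to $\{0,1\}$. Let
$h$ be Lipschitz on $\triangle$ with $(-h_y,h_x)\in\Nc$, and let $H_n$ be
height functions with $H_n(v)/n-h(v/n)\to0$ uniformly. Then the number of
height functions that agree with $H_n$ on the boundary of the triangle is at
least
\begin{equation}\label{e:ckp}
\exp\Big(n^2\int_\triangle\sigma(-h_y,h_x)-o(n^2)\Big).
\end{equation}
This is the lower bound in the variational principle of Cohn, Kenyon and Propp
\cite{CKP}. The lozenge case is treated in \cite{Go}.

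Denote the maximum in the theorem by $\mathcal E$. It is attained, because the
admissible gradients form a weakly compact convex subset of $L^2$, on which the
integral is concave and weakly upper semicontinuous. It equals $\gamma/2$
exactly when $h=(x-y)/3$ is admissible, that is, when $\rho\ge2/3$ almost
everywhere.

\begin{proof}[Proof of the lower bound]
Take an admissible $h$ with $h(0,1)=0$. Since
$0\le\frac d{ds}h(s,1-s)\le\rho$, we can choose $S_n\subset S(p_n)$ so that
$g(a)=|S_n\cap[1,a]|$ satisfies $g(a)/n-h(a/n,1-a/n)\to0$ uniformly. Put
$$
H_n(x,y)=\max\big(g(x),\min(\lfloor nh(x/n,y/n)\rfloor,\,g(n-1-y))\big).
$$
Maxima and minima of height functions are height functions, so $H_n$ is one. It
equals $g(x)$ on level $n-1$. Since $h(x,1-x)\le h(x,y)\le h(1-y,y)$, we have
$H_n(v)/n-h(v/n)\to0$ uniformly.

Assign the value $H(x,y)$ of a height function to the unit square with
southwest corner $(x,y)$. If $H$ has the same boundary values as $H_n$, the
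edges separating different values form a system counted by $N_n(S_n)$, and this
system determines $H$. By \eqref{e:lower} and \eqref{e:ckp}, we get
$\liminf n^{-2}\log V(p_n)\ge\mathcal E$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Put $\overline{\mathcal E}=\limsup n^{-2}\log V(p_n)$ and, for Lipschitz
$\varphi$ on $\triangle$,
$$
I(\varphi)=\int_\triangle R(-\nabla\varphi)+\int_0^1\varphi(s,1-s)\rho(s)\,ds .
$$
Suppose first that $\varphi$ is smooth and nonnegative. Apply Proposition
\ref{p:upper} with $\phi(v)=n\varphi(v/n)+\sqrt n$. Then
$\sum e^{-\phi}=o(n^2)$ and $(\alpha,\beta)=-\nabla\varphi(v/n)+O(1/n)$, so
$\alpha$ and $\beta$ have bounded variation on each level. Lemma \ref{l:norm}
gives $\overline{\mathcal E}\le I(\varphi)$.

This inequality extends to the cone $\mathcal C$ of smooth functions that are
nonnegative only on $\partial\triangle$. Let $\varphi\in\mathcal C$ and
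$\varphi^\pm=\max(\pm\varphi,0)$. Approximating $\varphi^+$ by
$\frac12(\varphi+\sqrt{\varphi^2+\delta})$, we get
$\overline{\mathcal E}\le I(\varphi^+)$. As $R$ is convex and $\varphi^-$
vanishes on $\partial\triangle$,
$$
I(\varphi)-I(\varphi^+)=\int_\triangle\big(R(\nabla\varphi^-)-R(0)\big)
\ge\nabla R(0)\cdot\int_\triangle\nabla\varphi^-=0 .
$$

It remains to show that $\inf_{\mathcal C}I\le\mathcal E$. For measurable
$J:\triangle\to\Nc$, put
$$
\mathcal L(J,\varphi)=\int_\triangle\big(\sigma(J)-J\cdot\nabla\varphi\big)
+\int_0^1\varphi(s,1-s)\rho(s)\,ds .
$$
By \eqref{e:dual}, we have $I(\varphi)=\max_J\mathcal L(J,\varphi)$. The fields
$J$ form a weakly compact convex subset of $L^2$. The functional $\mathcal L$
is concave and weakly upper semicontinuous in $J$, and affine in $\varphi$.
Under these conditions the minimax theorem \cite{Fan} gives
$$
\inf_{\mathcal C}I=\max_J\inf_{\varphi\in\mathcal C}\mathcal L(J,\varphi).
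$$
The inner infimum is $-\infty$ unless
$$
\int_\triangle J\cdot\nabla\varphi\le\int_0^1\varphi(s,1-s)\rho(s)\,ds
\quad\text{for all }\varphi\in\mathcal C,
$$
and in that case it equals $\int_\triangle\sigma(J)$.

Testing this condition on functions of either sign supported in the interior,
we see that $J$ is divergence free. Thus $J=(-h_y,h_x)$ for a Lipschitz
function $h$. For $\varphi$ vanishing near the coordinate axes, Green's formula
turns the left-hand side into $\int_0^1\varphi(s,1-s)\,dh(s,1-s)$. Hence
$\frac d{ds}h(s,1-s)\le\rho(s)$ almost everywhere. So $h$ is admissible, and
$\int_\triangle\sigma(J)\le\mathcal E$.
\end{proof}

\subsection*{Open problems}
\begin{enumerate}
\item Theorem \ref{t:generic} determines only the order of the second term.
Does $\big(\log V(12\dots n)-\gamma\binom n2\big)/n$ converge, and if so, to
what?
\item For which $k$ and $d$ is the analogue of $G_k$ for $d$-dimensional faces
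algebraic?
\end{enumerate}

\begin{thebibliography}{CGFS}

\bibitem[ACK]{ACK} B. H. An, Y. Cho, J. S. Kim, \emph{On the $f$-vectors of
Gelfand--Cetlin polytopes}, European J. Combin. 67 (2018), 61--77.

\bibitem[CGFS]{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer,
\emph{Some intersection theorems for ordered sets and graphs}, J. Combin.
Theory Ser. A 43 (1986), 23--37.

\bibitem[CKP]{CKP} H. Cohn, R. Kenyon, J. Propp, \emph{A variational principle
for domino tilings}, J. Amer. Math. Soc. 14 (2001), 297--346.

\bibitem[Fa]{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. USA 39
(1953), 42--47.

\bibitem[Fl]{Fl} P. Flajolet, \emph{Analytic models and ambiguity of
context-free languages}, Theoret. Comput. Sci. 49 (1987), 283--309.

\bibitem[GV]{GV} I. Gessel, G. Viennot, \emph{Binomial determinants, paths, and
hook length formulae}, Adv. Math. 58 (1985), 300--321.

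\bibitem[Go]{Go} V. Gorin, \emph{Lectures on random lozenge tilings}, Cambridge
University Press, 2021.

\bibitem[GKT]{GKT} P. Gusev, V. Kiritchenko, V. Timorin, \emph{Counting
vertices in Gelfand--Zetlin polytopes}, J. Combin. Theory Ser. A 120 (2013),
960--969. Statements are numbered as in arXiv:1205.6336.

\bibitem[KOS]{KOS} R. Kenyon, A. Okounkov, S. Sheffield, \emph{Dimers and
amoebae}, Ann. of Math. 163 (2006), 1019--1056.

\bibitem[L1]{L1} L. Lipshitz, \emph{The diagonal of a D-finite power series is
D-finite}, J. Algebra 113 (1988), 373--378.

\bibitem[L2]{L2} L. Lipshitz, \emph{D-finite power series}, J. Algebra 122
(1989), 353--373.

\bibitem[Me]{Me} E. V. Melikhova, \emph{On the number of faces of
Gelfand--Zetlin polytopes}, St. Petersburg Math. J. 33 (2022), 553--568.

\bibitem[Pa]{Pa} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math.
Soc. 112 (1964), 55--66.

\bibitem[Sm]{Sm} C. J. Smyth, \emph{On measures of polynomials in several
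variables}, Bull. Austral. Math. Soc. 23 (1981), 49--63.

\bibitem[SU]{SU} P. \'Sniady, \'A. Urb\'an, \emph{A ghost particle approach to
determinant formulas for coalescing particle systems}, arXiv:2602.10782.

\bibitem[St]{St} J. R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and
plane partitions}, Adv. Math. 83 (1990), 96--131.

\end{thebibliography}

\end{document}
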